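\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\MP}{\mathcal{P}}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title[Linearly related polyominoes: a short proof]{A short proof of the classification of linearly related polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the classification of linearly related convex polyominoes, due to Ene, Herzog and Hibi and corrected by Greif and McCullough. It works over every field and uses only textbook facts on Gr\"obner bases.
\end{abstract}

\maketitle

\section*{Introduction}

Qureshi \cite{Q} attached to each polyomino $\MP$ the ideal $I_\MP$ generated by its inner $2$-minors. When $\MP$ is a rectangle, this is the ideal of $2$-minors of a generic matrix, whose relations are generated by linear ones by a theorem of Sharpe \cite{S1,S2}. Ene, Herzog and Hibi \cite{EHH} asked which convex polyominoes share this property. Their main theorem asserts that they are the ones for which no Koszul relation between two inner minors is a minimal relation, and it lists their shapes. The proof uses squarefree divisor complexes and Sharpe's theorem to reduce to a number of small polyominoes, which are examined by computer.

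The list printed in \cite{EHH} is too large, as Greif and McCullough \cite{GM} discovered. They obtained the correct classification from a more general theorem on toric ideals of bipartite graphs. Their argument relies on the Koszul property \cite{OH}, on the computation of multigraded Betti numbers by simplicial homology, on a list of eight forbidden induced subgraphs, and on a structure theorem for the graphs avoiding this list. For planar distributive lattices, Das and Mukherjee \cite{DM} studied the same question by computing $S$-polynomials according to the position of two minors.

In this paper we prove the main theorem of \cite{EHH}, with the necessary correction, for all convex polyominoes; see Theorem~\ref{main}. No homology and no list of small cases is needed, and Sharpe's theorem comes out as a special case. Each direction rests on one observation. For sufficiency, a single identity expresses a Koszul relation by five linear relations (Lemma~\ref{identity}). For thirteen distinct variables in ladder position, an identity of this form appears in \cite[Section~3]{DM}. Our point is that its rows and columns may be permuted and may coincide, and that it then covers \emph{every} pair of inner minors of the polyominoes in question. For necessity, we show that a Koszul relation is minimal by setting all but four variables equal to zero (Lemma~\ref{four}), and we find these variables by an extremal choice.

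Section~1 fixes the notation and shows directly that the inner minors form a Gr\"obner basis. Section~2 contains the theorem and its proof. In Section~3 we restate the result corner by corner, as in \cite{EHH}, and show by two examples that the correction cannot be avoided.

\section{Convex polyominoes}

A \emph{cell} is an interval $[(i,j),(i+1,j+1)]$ of $\mathbb{N}^2$ with the componentwise order, and its four elements are its \emph{vertices}. A \emph{polyomino} $\MP$ is a finite nonempty set of cells, any two of which are joined by a sequence of cells of $\MP$ in which consecutive cells share an edge. It is \emph{convex} if its cells in each horizontal strip, and in each vertical strip, follow one another without gaps.

Throughout, $\MP$ is a convex polyomino, $V$ is the set of vertices of its cells, and $[(1,1),(m,n)]$ is the smallest interval containing $V$. The points of this interval which are not in $V$ are called \emph{missing}, and $(1,1)$, $(m,1)$, $(1,n)$, $(m,n)$ are called the \emph{corners}. The \emph{rows} and \emph{columns} of $V$ are the sets
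\[
R_j=\{i : (i,j)\in V\}\quad (1\le j\le n),\qquad C_i=\{j : (i,j)\in V\}\quad (1\le i\le m).
\]
Each of them is an interval of integers with at least two elements. Indeed, since $\MP$ is connected and convex, each horizontal strip between the heights $1$ and $n$ contains exactly one run of cells, and the runs in two consecutive strips share an edge. The same holds for vertical strips.

Let $K$ be a field and $S=K[x_{ij} : (i,j)\in V]$. For $A=\{i<k\}$ and $B=\{j<l\}$, the binomial
\[
[A|B]=x_{ij}x_{kl}-x_{il}x_{kj}
\]
is an \emph{inner minor} if $[(i,j),(k,l)]\subset V$. As rows and columns are intervals, this just means that $A\times B\subset V$. The inner minors generate the \emph{polyomino ideal} $I_\MP\subset S$. Note that a monomial $x_{ij}x_{kl}\in S$ occurs in an inner minor if and only if
\begin{equation}\label{term}
i\ne k,\qquad j\ne l,\qquad (i,l)\in V,\qquad (k,j)\in V,
\end{equation}
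and that this minor is then unique. In particular, the inner minors are linearly independent over $K$.

In \cite{EHH} a quadratic Gr\"obner basis is obtained from the theorem of Ohsugi and Hibi \cite{OH}. Their idea is to reorder the rows and columns suitably. Here it is enough to sort the rows by their right ends.

\begin{Proposition}\label{groebner}
The inner minors form a Gr\"obner basis of $I_\MP$ for a suitable monomial order.
\end{Proposition}

\begin{proof}
Choose a total order $\prec$ on $\{1,\ldots,n\}$ such that $j\prec l$ implies $\max R_j\le\max R_l$. Put $x_{ij}<x_{kl}$ if $i<k$, or if $i=k$ and $j\prec l$, and take the induced reverse lexicographic order. Call a monomial \emph{standard} if it is not divisible by the initial monomial of any inner minor. We must show that the standard monomials are linearly independent modulo $I_\MP$. As in \cite{Q}, consider the homomorphism $\varphi\colon S\to K[s_1,\ldots,s_m,t_1,\ldots,t_n]$ with $\varphi(x_{ij})=s_it_j$. It vanishes on $I_\MP$, so it suffices to show that distinct standard monomials have distinct images.

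Suppose that $u\neq v$ are standard and $\varphi(u)=\varphi(v)$. After cancelling, we may assume that $u$ and $v$ are coprime. Let $x_{ij}$ be the smallest variable dividing $uv$, and say that it divides $u$. Then $v$ is divisible by variables $x_{il}$ and $x_{kj}$ with $j\prec l$ and $i<k$. Since $i\in R_l$ and $i<k\le\max R_j\le\max R_l$, we have $(k,l)\in V$. Hence $x_{il}x_{kj}$ occurs in an inner minor. It is the initial monomial of this minor, because $x_{ij}$ is the smallest of the four variables involved. Thus $v$ is not standard, a contradiction.
\end{proof}

\section{The relations of a polyomino ideal}

Let $F$ be the free $S$-module with one basis element $e_f$ of degree $2$ for each inner minor $f$, and let $\Syz_1(I_\MP)$ be the kernel of the map $F\to I_\MP$, $e_f\mapsto f$. We set $e_{-f}=-e_f$ and $e_0=0$. There are no nonzero relations of degree less than $3$. Those of degree $3$ are called \emph{linear}, and we denote by $L$ the submodule which they generate. The polyomino $\MP$ is \emph{linearly related} if $\Syz_1(I_\MP)=L$.

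Two distinct inner minors $f,g$ form a \emph{Koszul relation pair} if the Koszul relation $fe_g-ge_f$ is a minimal generator of $\Syz_1(I_\MP)$. Since this relation has degree $4$, the condition says that $fe_g-ge_f\notin L$.

\begin{Theorem}\label{main}
For a convex polyomino $\MP$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\MP$ is linearly related;
\item[(b)] $I_\MP$ has no Koszul relation pair;
\item[(c)] either no point is missing, or there is a missing corner $(p,q)$ such that every missing point $(i,j)$ satisfies $i=p$ or $j=q$.
\end{enumerate}
\end{Theorem}

The equivalence of (a) and (b) is a general fact. It holds for all Koszul algebras, see \cite[Theorem~4.1]{ACI}, and in our situation it is a standard consequence of Proposition~\ref{groebner}.

\begin{Lemma}\label{schreyer}
The module $\Syz_1(I_\MP)$ is generated by $L$ and the Koszul relations.
\end{Lemma}

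\begin{proof}
Schreyer's theorem \cite[Theorem~15.10]{Ei} says that the relations of a Gr\"obner basis are generated by those obtained from choosing one standard expression, with remainder zero, for each $S$-polynomial. Consider two inner minors, written up to sign as $f=u-u'$ and $g=v-v'$ with initial monomials $u\ne v$. If $u$ and $v$ have a common variable, the $S$-polynomial has degree $3$ and yields a linear relation. Otherwise $vf-ug=v'f-u'g$ is a standard expression, and it yields $ge_f-fe_g$.
\end{proof}

The next lemma provides all the Koszul relations in $L$ that we need. The sets $A$ and $A'$ in it may meet or coincide, and so may $B$ and $B'$.

\begin{Lemma}\label{identity}
Let $f=[A|B]$ and $g=[A'|B']$ be inner minors. If $A'\times B$ is contained in $V$ and $A\times B'$ meets $V$, then $fe_g-ge_f\in L$.
\end{Lemma}

\begin{proof}
Form the $4\times4$ array $(x_{ij})$ in which $i$ runs through $A$ and then $A'$, while $j$ runs through $B$ and then $B'$. After ordering $A$ and $B'$ suitably, it reads
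\[
\begin{pmatrix}
a_1&a_2&*&*\\
b_1&b_2&*&z\\
y_{11}&y_{21}&c_1&d_1\\
y_{12}&y_{22}&c_2&d_2
\end{pmatrix},
\]
where all named entries are variables of $S$, not necessarily distinct. Since signs do not affect the claim, we may assume that $f=a_1b_2-a_2b_1$ and $g=c_1d_2-c_2d_1$. For $r,s\in\{1,2\}$, each of
\[
f_s=a_1y_{2s}-a_2y_{1s},\qquad g_r=c_1y_{r2}-c_2y_{r1},\qquad h_{rs}=b_rd_s-zy_{rs}
\]
is zero or, up to sign, an inner minor. Expanding shows that
\begin{align*}
d_sf&=a_1h_{2s}-a_2h_{1s}+zf_s,\\
b_rg&=c_1h_{r2}-c_2h_{r1}+zg_r,\\
c_1f_2-c_2f_1&=a_1g_2-a_2g_1.
\end{align*}
These five equations are linear relations. By the first four we have, modulo $L$,
\begin{align*}
ge_f&=c_1(d_2e_f)-c_2(d_1e_f)\equiv w+z(c_1e_{f_2}-c_2e_{f_1}),\\
fe_g&=a_1(b_2e_g)-a_2(b_1e_g)\equiv w+z(a_1e_{g_2}-a_2e_{g_1}),
\end{align*}
with the same element $w=a_1c_1e_{h_{22}}-a_2c_1e_{h_{12}}-a_1c_2e_{h_{21}}+a_2c_2e_{h_{11}}$. By the fifth, the two right-hand sides agree modulo $L$.
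\end{proof}

In the other direction we imitate the familiar fact that an induced pair of disjoint edges in a graph gives a nonlinear relation of its monomial edge ideal.

\begin{Lemma}\label{four}
Let $u$ and $v$ be coprime monomials occurring in distinct inner minors $f$ and $g$, respectively. Suppose that no product of a variable of $u$ with a variable of $v$ occurs in an inner minor. Then $f,g$ is a Koszul relation pair.
\end{Lemma}

\begin{proof}
Let $\pi\colon S\to S$ fix the four variables of $uv$ and send all others to $0$. Among the monomials occurring in inner minors, only $u$ and $v$ survive. Hence $\pi(f)=\pm u$, $\pi(g)=\pm v$, and $\pi$ kills every other inner minor. If $\sum_h\lambda_he_h$ is a linear relation, then $\pi(\lambda_f)u=\pm\pi(\lambda_g)v$. So $v$ divides the linear form $\pi(\lambda_f)$, which must be $0$. It follows that $\pi$ kills the coefficient of $e_f$ in every element of $L$. In $fe_g-ge_f$ this coefficient is $-g$, and $\pi(g)\ne0$.
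\end{proof}

\begin{Corollary}\label{block}
Let $[A|B]$ and $[A'|B']$ be inner minors such that all points of $A\times B'$ are missing. Then they form a Koszul relation pair.
\end{Corollary}

\begin{proof}
Since $A'\times B'\subset V$, the sets $A$ and $A'$ are disjoint, so the two minors have no variable in common. By \eqref{term}, Lemma~\ref{four} applies to any monomial $u$ of the first and any monomial $v$ of the second.
\end{proof}

\begin{Lemma}\label{nested}
Suppose that $(i,j),(k,l)\in V$ and $(i,l),(k,j)\notin V$. Then $I_\MP$ has a Koszul relation pair.
\end{Lemma}

\begin{proof}
After reflecting $\MP$ we may assume that $i<k$ and $j<l$. Among all such quadruples choose one with $(k-i)+(l-j)$ maximal. The interval $R_l$ contains $k$ but not $i$, so $(i-1,l)\notin V$. By maximality, $(i-1,j)\notin V$. In the same way, none of $(i,j-1)$, $(k+1,l)$, $(k,l+1)$ lies in $V$. As every point of $V$ is a vertex of a cell of $\MP$, both cells
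\[
[(i,j),(i+1,j+1)]\quad\text{and}\quad[(k-1,l-1),(k,l)]
\]
belong to $\MP$.

If $R_j\cap R_l\neq\emptyset$, let $\alpha=\alpha'$ be an element of this set; otherwise put $\alpha=i+1$ and $\alpha'=k-1$. If $C_i\cap C_k\ne\emptyset$, let $\beta=\beta'$ be an element of this set; otherwise put $\beta=j+1$ and $\beta'=l-1$. Then
\[
u=x_{\alpha j}\,x_{i\beta}\quad\text{and}\quad v=x_{\alpha' l}\,x_{k\beta'}
\]
are monomials of $S$. Since $R_j\subset[i,k-1]$ and $R_l\subset[i+1,k]$, both $\alpha$ and $\alpha'$ lie strictly between $i$ and $k$. Likewise $\beta$ and $\beta'$ lie strictly between $j$ and $l$.

The points $(\alpha,\beta)$ and $(\alpha',\beta')$ belong to $V$. Indeed, if the two rows meet, then $C_\alpha=C_{\alpha'}\supset[j,l]$; if the two columns meet, then $R_\beta=R_{\beta'}\supset[i,k]$; and otherwise the points are vertices of the two cells above. Thus $u$ and $v$ occur in the inner minors $[\{i,\alpha\}|\{j,\beta\}]$ and $[\{\alpha',k\}|\{\beta',l\}]$. The second minor involves neither column $i$ nor row $j$. Hence the minors are distinct, and $u$ and $v$ are coprime.

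Finally we test the four mixed products against \eqref{term}. The products $x_{\alpha j}x_{k\beta'}$ and $x_{i\beta}x_{\alpha' l}$ fail, because $(k,j)$ and $(i,l)$ are missing. The product $x_{\alpha j}x_{\alpha' l}$ fails, because $\alpha=\alpha'$ or $R_j\cap R_l=\emptyset$, and $x_{i\beta}x_{k\beta'}$ fails for the analogous reason. So Lemma~\ref{four} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (a) and (b) are equivalent by Lemma~\ref{schreyer}.

(b)$\Rightarrow$(c): By Lemma~\ref{nested}, the columns are totally ordered by inclusion, and so are the rows. Let $C_p$, with $p\in\{1,m\}$, be the smaller of $C_1$ and $C_m$. Since rows are intervals, $C_p=C_1\cap C_m$ is contained in every column. Similarly, some $R_q$ with $q\in\{1,n\}$ is contained in every row.

Let $(i,j)$ be missing. Then $(p,j)$, $(i,q)$ and $(p,q)$ are missing too. Suppose that $i\ne p$ and $j\ne q$, and choose two-element sets $B\subset C_p$ and $A'\subset R_q$. Then $[\{i,p\}|B]$ and $[A'|\{j,q\}]$ are inner minors, and they form a Koszul relation pair by Corollary~\ref{block}. This contradicts (b).

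(c)$\Rightarrow$(b): Let $[A|B]$ and $[A'|B']$ be inner minors. We show that Lemma~\ref{identity} applies, possibly after exchanging them. This is clear if no point is missing, so let $(p,q)$ be as in (c). Each of $A\times B'$ and $A'\times B$ contains a point outside column $p$ and row $q$, and therefore meets $V$. It remains to see that one of the two sets is contained in $V$.

Suppose that $(i,l)\in A\times B'$ and $(k,j)\in A'\times B$ are both missing. Since $(i,j)$ and $(k,l)$ lie in $V$, we have $i\ne k$ and $j\ne l$. Hence one of the two missing points lies in column $p$ and the other in row $q$. But then $(p,q)$ equals $(i,j)$ or $(k,l)$, which is impossible because $(p,q)$ is missing.
\end{proof}

\section{The shape of a linearly related polyomino}

We conclude by spelling out condition (c) in the notation of \cite[Theorem~2.1]{EHH}. There the four sides of $\MP$ are written as
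\[
R_1=[i_1,i_2],\qquad R_n=[i_3,i_4],\qquad C_1=[j_1,j_2],\qquad C_m=[j_3,j_4],
\]
and the shape required of $\MP$ is that $V$ contain all $(i,j)$ with $1<i<m$ and $1<j<n$.

\begin{Corollary}\label{corners}
A convex polyomino is linearly related if and only if it has this shape and, after a rotation or reflection, one of the following holds:
\begin{enumerate}
\item[(i)] at most one corner is missing;
\item[(ii)] the missing corners are $(1,n)$ and $(m,n)$, and $\max\{j_2,j_4\}=n-1$;
\item[(iii)] the missing corners are $(m,1)$, $(1,n)$ and $(m,n)$, and both $i_2=m-1$ and $j_2=n-1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Condition (c) forces all missing points onto the four sides of $[(1,1),(m,n)]$, so we may assume that $\MP$ has the stated shape. On each side the missing points form runs starting at missing corners. Hence (c) holds if at most one corner is missing. In (c) the corner opposite to $(p,q)$ is not missing. This excludes four missing corners, and it excludes exactly two opposite ones. If the missing corners are those in (ii), then $(p,q)=(m,n)$ works exactly when $j_2=n-1$, and $(p,q)=(1,n)$ works exactly when $j_4=n-1$. If they are those in (iii), the only candidate is $(p,q)=(m,n)$, and it works exactly when $i_2=m-1$ and $j_2=n-1$.
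\end{proof}

In \cite{EHH}, case (ii) carries no condition on $j_2$ and $j_4$, and case (iii) asks only that $i_2=m-1$ and $j_4\le j_2$, or that $j_2=n-1$ and $i_4\le i_2$. These conditions follow from those of Corollary~\ref{corners}, so they are necessary, as claimed there. In neither case are they sufficient; compare \cite[Section~6]{GM}.

\begin{Example}
Consider the convex polyominoes with the following vertex sets, where $\circ$ marks a missing point and $(1,1)$ is at the lower left:
\[
\begin{matrix}
\circ&\bullet&\bullet&\circ\\
\circ&\bullet&\bullet&\circ\\
\bullet&\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet&\bullet
\end{matrix}
\qquad\qquad\qquad
\begin{matrix}
\circ&\bullet&\bullet&\circ\\
\circ&\bullet&\bullet&\circ\\
\bullet&\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet&\circ
\end{matrix}
\]
The first misses two adjacent corners. The second misses three corners and has $i_2=m-1$ and $j_4=j_2$. So both are on the list of \cite{EHH}. However, in both of them $[\{1,4\}|\{n-3,n-2\}]$ and $[\{2,3\}|\{n-1,n\}]$ form a Koszul relation pair by Corollary~\ref{block}.
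\end{Example}

\end{document}
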